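\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide, enumerate}
\usepackage[utf8]{inputenc}

\title{Complexified KAM curves of H\'enon maps are contained in $J^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\tg}{\widetilde\gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\begin{abstract}
A KAM curve of a real area-preserving H\'enon map extends to an invariant annulus in $\cc^2$. We show that the whole annulus lies in the closure of the saddle periodic points, unless it lies in the Fatou set. This answers a question of Bedford for all Diophantine curves, and for all analytically linearizable curves with non-zero torsion.
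\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be a polynomial automorphism of $\cc^2$ of positive entropy, that is, a conjugate of a composition of H\'enon maps \cite{fm}. Throughout the paper, $f$ has real coefficients and Jacobian $1$, so it restricts to an area-preserving diffeomorphism of $\rr^2$.

Write $K^+$ and $K^-$ for the sets of points with bounded forward and backward orbit, and put $K=K^+\cap K^-$. The Julia set is $J=\partial K^+\cap\partial K^-$, and $K$ is the disjoint union of $J$ and of $\Int K$, the bounded part of the Fatou set. The closure $J^*$ of the set of saddle periodic points is a subset of $J$, and it is the support of the measure of maximal entropy \cite{bls}.

Deciding which points of $J$ belong to $J^*$ is a classical problem. The two sets coincide under hyperbolicity assumptions \cite{bs1, saddle}. For dissipative maps, Dujardin \cite{closing} proved that $J^*$ carries every invariant measure on $J$. His argument rests on the stable manifolds provided by a negative Lyapunov exponent, so it does not apply to conservative maps, for which both exponents may vanish.

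\medskip

The basic examples with vanishing exponents come from KAM theory. By a \emph{rotation curve} we mean the image $\gamma$ of a real analytic embedding $\psi:\rr/\zz\to\rr^2$ such that
$$f(\psi(\theta))=\psi(\theta+\alpha),\qquad \alpha\notin\mathbb{Q}.$$
Set $A_\rho=\set{\theta\in\cc/\zz,\ \abs{\im\theta}<\rho}$, and let $A_R$ be the largest such annulus to which $\psi$ extends holomorphically. The \emph{complexification} of $\gamma$ is $\tg=\psi(A_R)$. It is a union of invariant circles, hence a subset of $K$. Bedford asked whether these annuli are contained in $J^*$ \cite[Question 8]{bedford}. They also appear in the theory of chaotic tunneling, where orbits in the Julia set are used to cross the barriers formed by KAM curves \cite{sii}.

When the Birkhoff periodic orbits approaching $\gamma$ include saddles, the real circle $\gamma$ is of course contained in $J^*$. This gives no information on the other circles of $\tg$, which stay away from $\rr^2$. Our main result deals with all of them.

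\begin{thm}\label{thm:main}
Let $f$ be a real polynomial automorphism of $\cc^2$ with positive entropy and Jacobian $1$, and let $\gamma$ be a rotation curve with Diophantine rotation number. Then either $\tg\subset J^*$ or $\tg\subset\Int K$. In particular $\tg\cap J\subset J^*$.
\end{thm}

Periodic curves and maps with Jacobian $-1$ are covered by passing to an iterate. Since transverse homoclinic points are dense in $J^*$ \cite{bls} and the measure of maximal entropy is mixing \cite{bs3}, we obtain:

\begin{cor}
Let $\gamma$, $\gamma'$ be Diophantine rotation curves meeting $J$, and let $U$, $U'$ be open subsets of $\cc^2$ meeting $\tg$ and $\tg'$ respectively. Then $U$ contains transverse homoclinic points of every saddle, and for every large $n$ there is a saddle periodic point in $U\cap f^{-n}(U')$.
\end{cor}

To tell the two cases of Theorem \ref{thm:main} apart we need a definition. An \emph{adapted chart} is a germ of holomorphic map $\Psi(\theta,r)\in\cc^2$ along $A_R\times\set0$ which commutes with complex conjugation, satisfies $\Psi(\theta,0)=\psi(\theta)$, and has Jacobian $1$ along $\set{r=0}$. Such charts exist (see \S\ref{subs:prelim}), and in any of them $f$ takes the form
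\begin{equation}\label{eq:F}
F(\theta,r)=\big(\theta+\alpha+a(\theta,r),\ re^{b(\theta,r)}\big),\qquad
(a,b)=\big(a_k(\theta),b_k(\theta)\big)r^k+O(r^{k+1}),
\end{equation}
with $k\geq1$. We say that $\gamma$ is \emph{twisting} if $\int_0^1a_k(\theta)\,d\theta\neq0$ for some adapted chart and some $k$ for which \eqref{eq:F} holds.

For $k=1$ this integral is the \emph{torsion} of $\gamma$. It does not depend on the chart, and it is non-zero for instance when $\gamma$ is an invariant graph of a monotone twist map, as in Moser's theorem. When $\alpha$ is Diophantine, $\gamma$ is twisting exactly when one of its Birkhoff invariants is non-zero. Theorem \ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:precise}
Let $f$ be as in Theorem \ref{thm:main} and let $\gamma$ be a rotation curve.
\begin{enumerate}[{(i)}]
\item If $\gamma$ is twisting, then $\tg\subset J^*$, whatever the irrational number $\alpha$.
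\item If $\gamma$ is not twisting and $\alpha$ is Diophantine, then $f$ is conjugate near $\gamma$ to the rotation $(\theta,r)\mapsto(\theta+\alpha,r)$, and $\tg\subset\Int K$.
\end{enumerate}
\end{thm}

The new part is {\em (i)}. To prove it we follow the complex unstable curve of a Birkhoff periodic orbit until it first reaches a prescribed circle of $\tg$. If that circle avoids $J^*$, a normal family argument produces a non-constant limit of these curves. This limit solves a pendulum equation whose force term must vanish, because of the irrational rotation, and this leads to a contradiction. Assertion {\em (ii)} is a version of a theorem of R\"ussmann \cite{russmann} (see \cite{efk} for invariant tori). We include a proof because we need it on the whole annulus.

Two points remain open. We do not treat Liouville curves that are not twisting. Nor do we decide whether case {\em (ii)} ever occurs, which is part of a different question of Bedford \cite[Question 2]{bedford}.

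\section{Proofs}

After some preliminaries we prove the two assertions of Theorem \ref{thm:precise} in turn. A holomorphic map is called \emph{real} if it commutes with complex conjugation.

\subsection{Preliminaries}\label{subs:prelim}

Let $d\geq 2$ be the dynamical degree of $f$, and let $G^\pm$ be its Green functions. They are continuous, non-negative and plurisubharmonic, they vanish exactly on $K^\pm$, and $G^\pm\circ f^{\pm1}=d\,G^\pm$. The function $\max(G^+,G^-)$ is proper \cite{bs1}. Each iterate of $f$ has finitely many fixed points \cite{fm}. We also need the following result of Bedford, Lyubich and Smillie.

\begin{lem}[{\cite[\S 9]{bls}, see also the proof of \cite[Lemma 5.1]{dl}}]\label{lem:bls}
Let $p$ be a saddle periodic point and $D$ an embedded holomorphic disk. If $G^+$ is not harmonic on $D$, then $W^s(p)$ has a transverse intersection with $D$. The same holds for $G^-$ and $W^u(p)$. The transverse intersections of $W^s(p)$ and $W^u(p)$ belong to $J^*$.
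\end{lem}

For the unstable manifold of a saddle, the next lemma is \cite[Lemma 5.1]{dl}. We need it for parabolic points too. The proof combines the alternative of \cite[Lemma 2.3]{closing} (a transverse intersection lies in $J^*$ or on a disk with bounded orbit) with the conservation of volume.

\begin{lem}\label{lem:Z}
Let $q\geq1$ and let $\varphi:\cc\to\cc^2$ be a non-constant holomorphic map such that $f^q(\varphi(\zeta))=\varphi(\zeta+1)$, and such that $\varphi(\zeta)$ converges uniformly to a point as $\re\zeta\to-\infty$. Let $Z$ be the support of the Laplacian of $G^+\circ\varphi$. Then $G^-\circ\varphi=0$, $Z\neq\emptyset$, $Z+1=Z$, and $\varphi(Z)\subset J^*$.
\end{lem}

\begin{proof}
Clearly $\varphi(\cc)\subset K^-$. The relation $G^+(\varphi(\zeta+1))=d^qG^+(\varphi(\zeta))$ gives $Z+1=Z$. If $Z$ were empty, the non-negative harmonic function $G^+\circ\varphi$ would be constant, hence zero, and $\varphi$ would be bounded. So $Z\neq\emptyset$.

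Since $G^+$ is continuous, $Z$ has no isolated points, so it suffices to prove that $\varphi(\zeta_0)\in J^*$ when $\zeta_0\in Z$ and $\varphi'(\zeta_0)\neq0$. Fix a saddle $p$. By Lemma \ref{lem:bls} there are parameters $\zeta$ arbitrarily close to $\zeta_0$ at which $\varphi$ crosses $W^s(p)$ transversally. We show that each such point $x=\varphi(\zeta)$ is in $J^*$.

Otherwise, pick a disk $D\subset W^s(p)$ around $x$ that avoids $J^*$. By Lemma \ref{lem:bls}, $G^-$ is harmonic on $D$. It is non-negative and vanishes at $x$, so it vanishes on $D$, and $D\subset K$. By the Cauchy estimates, the differentials $df^{-qj}_x$, $j\geq0$, are bounded on $T_xD$. On the other hand $df^{-qj}_x(\varphi'(\zeta))=\varphi'(\zeta-j)$ tends to $0$. This is impossible, since these differentials have determinant $1$.
\end{proof}

Let us now construct adapted charts. The zero set of $\psi'$ in $A_R$ is discrete and invariant under the irrational rotation, so it is empty. The B\'ezout identity for holomorphic functions on $A_R$ then gives a holomorphic map $\mathbf n:A_R\to\cc^2$ with $\det(\psi',\mathbf n)=1$. Averaging $\mathbf n(\theta)$ and $\overline{\mathbf n(\bar\theta)}$ makes it real, and $\Psi(\theta,r)=\psi(\theta)+r\,\mathbf n(\theta)$ is adapted.

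An adapted chart is a local biholomorphism along $\set{r=0}$; we never need it to be injective. So there is a unique germ $F$ with $\Psi\circ F=f\circ\Psi$ and $F(\theta,0)=(\theta+\alpha,0)$. It is real and has Jacobian $1$ along $\set{r=0}$, which gives \eqref{eq:F} with $k=1$.

Whenever \eqref{eq:F} holds, we have
\begin{equation}\label{eq:flux}
\int_0^1b_k(\theta)\,d\theta=0.
\end{equation}
Indeed, for small real $t$, $F$ maps the real circle $\set{r=t}$ to the graph of a function of the form $t+b_k(\theta-\alpha)t^{k+1}+O(t^{k+2})$. The two annuli bounded by these curves and by $\set{r=0}$ have the same area for the invariant form $(1+O(r))\,d\theta\wedge dr$, and \eqref{eq:flux} follows by letting $t\to0$.

\subsection{The twisting case}

Fix an adapted chart satisfying \eqref{eq:F} with $\tau=\int_0^1a_k\neq0$. Conjugating $f$ by a reflection and changing $\theta$ into $-\theta$ if necessary, we may assume that $\tau>0$.

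Suppose that $\tg\not\subset J^*$. The set $\psi^{-1}(J^*)$ is closed, and invariant under $\theta\mapsto\theta+\alpha$ and $\theta\mapsto\bar\theta$. So it is a symmetric union of horizontal circles, and there are $0<\rho_1<\rho_2<\rho_3<R$ and $\e>0$ such that
\begin{equation}\label{eq:band}
\Psi(\theta,r)\notin J^*\quad\text{when }\rho_1\leq\abs{\im\theta}\leq\rho_2\text{ and }\abs r\leq\e.
\end{equation}
We will derive a contradiction.

Let $\ell_n/q_n$ be the continued fraction convergents of $\alpha$ that are larger than $\alpha$, and put $\eta_n=\ell_n-q_n\alpha$, so that $0<\eta_n<1/q_n$. We often drop the index $n$. Until the end of the proof of {\em (i)}, $n$ is large, limits and the symbol $o(\cdot)$ refer to $n\to\infty$, and the constants in $O(\cdot)$ and those denoted by $C$ are independent of $n$.

We first describe $f^q$ near the resonance $\ell/q$. The circle $\set{w=0}$ below is the radially displaced curve from Birkhoff's classical construction of periodic orbits.

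\begin{lem}\label{lem:resonance}
There are $w_0>0$ and real local biholomorphisms $\Psi_n(\theta,w)=\Psi(\theta,r_n(\theta,w))$, defined on a fixed neighborhood of $W=\overline{A_{\rho_3}}\times\set{\abs w\leq 2w_0}$, with $r_n\to0$ uniformly, such that $f^q\circ\Psi_n=\Psi_n\circ g$, where
\begin{equation}\label{eq:g}
g(\theta,w)=\big(\theta+\eta w,\ w+\eta E(\theta,w)\big).
\end{equation}
The function $E$ is real and tends to $0$ uniformly near $W$. Moreover $E_0(\theta)=E(\theta,0)$ has the following properties.
\begin{enumerate}[{(a)}]
\item Uniformly on $W$, $\ E(\theta,w)=(1+O(w))E_0(\theta)+\eta wE_0'(\theta)+o(1)\,w^2$.
\item There are real holomorphic maps $\sigma_n$, converging uniformly to $\theta\mapsto\theta+\alpha$, such that $\abs{E_0\circ\sigma_n}\leq C\abs{E_0}$ on $A_{\rho_3}$.
\item $E_0$ is not identically zero, and its real zeros become dense in $\rr/\zz$ as $n\to\infty$.
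\end{enumerate}
\end{lem}

\begin{proof}
We work on an annulus slightly larger than $A_{\rho_3}$, so that the estimates can be differentiated. Define $t=t_n>0$ by $q\tau t^k=\eta$, and put $r=ty$ with $\abs{y-1}<1/2$. Then $t\to0$, and $F$ becomes
$$(\theta,y)\longmapsto\Big(\theta+\alpha+t^k\big(a_k(\theta)y^k+O(t)\big),\ y+t^k\big(b_k(\theta)y^{k+1}+O(t)\big)\Big).$$
For $j\leq q$ its $j$-th iterate is $(\theta+j\alpha,y)+O(\eta)$. The Birkhoff averages of $a_k$ and $b_k$ under the rotation converge locally uniformly on $A_R$, to $\tau$ and to $0$ respectively, by \eqref{eq:flux}. Since $q\alpha=\ell-\eta$, the $q$-th iterate is therefore
$$(\theta,y)\longmapsto\big(\theta+\eta w,\ y+o(\eta)\big),\qquad\text{where } w=w_n(\theta,y)=y^k-1+o(1).$$
Near $y=1$ we take $(\theta,w)$ as coordinates. This defines $\Psi_n$, with $w_0$ depending only on $k$. As $\partial_\theta w=o(1)$ and $\partial_yw=O(1)$, the $q$-th iterate changes $w$ by $o(\eta)$, which gives \eqref{eq:g} with $E\to 0$. In these coordinates $f$ is represented by a map $F_n$ that commutes with $g$ and converges to $(\theta,w)\mapsto(\theta+\alpha,w)$.

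\medskip

{\em (a)} Write $E=E_0(\theta)+wE_1(\theta)+w^2E_2(\theta,w)$, so that $E_2\to0$. The map $g$ preserves the form $t^{-1}\Psi_n^*(dz_1\wedge dz_2)=\omega_n\,d\theta\wedge dw$, and $\omega_n$ converges to a function without zeros. Computing the Jacobian of $g$ at $(\theta,0)$ gives
$$1+\eta E_1-\eta^2E_0'=\frac{\omega_n(\theta,0)}{\omega_n(\theta,\eta E_0(\theta))}=1+O(\eta E_0).$$
Hence $E_1=\eta E_0'+O(E_0)$.

{\em (b)} Let $z=(\theta,0)$ and $z'=F_n(z)=(\sigma_n(\theta),w')$. Then
$$\abs{g(z')-z'}=\abs{F_n(g(z))-F_n(z)}\leq C\eta\abs{E_0(\theta)}.$$
By \eqref{eq:g}, both $w'$ and $E(z')$ are $O(E_0(\theta))$. So is $E_0(\sigma_n(\theta))=E(z')+O(w')$.

{\em (c)} If $E_0$ were identically zero, $f^q$ would have a curve of fixed points. Next, $g$ maps the real circle $\set{w=0}$ to the graph of $\eta E_0$. If $E_0$ had no real zero, the images of these two curves in $\rr^2$ would be disjoint nested Jordan curves enclosing the same area, which is absurd. So the set of real zeros is non-empty. By {\em (b)} it is mapped into itself by $\sigma_n$, and it becomes dense because $\alpha$ is irrational.
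\end{proof}

Since $E_0$ is periodic, it has a real zero $\theta_0$ with $E_0'(\theta_0)\geq0$. The point $(\theta_0,0)$ is fixed by $g$. It need not be a saddle, but it always has an unstable curve. We postpone the proof of this fact.

\begin{lem}\label{lem:curve}
For each large $n$ there is a non-constant holomorphic map $\Phi(\zeta)=(\theta(\zeta),w(\zeta))$, defined on a left half-plane, such that $\Phi(\zeta+1)=g(\Phi(\zeta))$ and $\Phi(\zeta)\to(\theta_0,0)$ uniformly as $\re\zeta\to-\infty$.
\end{lem}

We lift $\theta(\zeta)$ to a function with values in $\cc$. By \eqref{eq:g},
\begin{equation}\label{eq:differences}
\theta(\zeta+1)-\theta(\zeta)=\eta\,w(\zeta),\qquad w(\zeta+1)-w(\zeta)=\eta\,E(\Phi(\zeta)).
\end{equation}
Using $f^q$, we extend $\varphi=\Psi_n\circ\Phi$ to an entire curve. It satisfies the assumptions of Lemma \ref{lem:Z}, which provides a set $Z$. The contradiction is now reached in three steps.

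\medskip

\noindent{\em Step 1: the unstable curve reaches the height $\rho_2$.}
Let $T$ be the supremum of the real numbers $T'$ such that $\Phi$ extends to $\set{\re\zeta<T'}$ with $\abs{\im\theta}<\rho_2$ and $\abs w<w_0$. By Liouville's theorem $T$ is finite. Applying $g$ extends $\Phi$ to $\set{\re\zeta<T+1}$, and the identity $\varphi=\Psi_n\circ\Phi$ persists there.

Since $\im\theta$ and $w$ are bounded, we have $\abs{\Phi'(\zeta)}\leq C/(T-\re\zeta)$ for $\re\zeta<T$. In particular $\abs{\Phi'}\leq C\eta$ for $\re\zeta\leq T-1/\eta$. As $dg=\mathrm{id}+O(\eta)$, applying $g$ at most $1/\eta+2$ times gives
\begin{equation}\label{eq:lipschitz}
\abs{\Phi'(\zeta)}\leq C\eta\qquad\text{for }\re\zeta<T+1.
\end{equation}
Similarly, fix $M\geq1$. For $\re\zeta\leq T-1-M/\eta$, the first equation in \eqref{eq:differences} gives $\abs{w(\zeta)}\leq C/M$. By the second one, $M/\eta+2$ further iterations change $w$ by $o(1)$. Since $M$ is arbitrary,
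\begin{equation}\label{eq:w}
\sup_{\re\zeta\leq T}\abs{w(\zeta)}\longrightarrow0.
\end{equation}
By \eqref{eq:lipschitz}, \eqref{eq:w} and the maximality of $T$, the supremum of $\abs{\im\theta}$ on $\set{\re\zeta\leq T}$ equals $\rho_2$. The maximum principle for bounded harmonic functions on a half-plane then gives points $\zeta_n$ with
$$\re\zeta_n=T\quad\text{and}\quad\abs{\im\theta(\zeta_n)}\longrightarrow\rho_2.$$

\medskip

\noindent{\em Step 2: a non-constant limit.}
If $\zeta\in Z$ and $\re\zeta\leq T$, then $\varphi(\zeta)\in J^*$, so $\abs{\im\theta(\zeta)}<\rho_1$ by \eqref{eq:band}. Since $Z+1=Z$, we deduce from \eqref{eq:lipschitz} that
\begin{equation}\label{eq:low}
\abs{\im\theta(\zeta)}\leq\rho_1+C\eta\qquad\text{for }\zeta\in Z+\rr,\ \re\zeta\leq T.
\end{equation}
The set $Z+\rr$ is a non-empty closed union of horizontal lines. Let $L=L_n$ be its distance to $\zeta_n$. By \eqref{eq:lipschitz} and \eqref{eq:low}, $L\geq1/(C\eta)$. Thus $L\to\infty$, and the numbers
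$$\kappa=\kappa_n=\frac1{L\eta}$$
are bounded. For $\re s\leq0$ put
$$\Theta_n(s)=\theta(\zeta_n+Ls).$$
We choose the lift of $\theta$ so that $\Theta_n(0)$ is bounded.

The function $s\mapsto G^+(\varphi(\zeta_n+Ls))$ is non-negative, and harmonic on the unit disk by the definition of $L$. Its value at $0$ is bounded, because $\varphi(\zeta_n)$ stays in a fixed compact set. By Harnack's inequality it is uniformly bounded for $\abs s\leq1/2$. Now $G^-\circ\varphi=0$ and $\max(G^+,G^-)$ is proper. So the maps $s\mapsto\varphi(\zeta_n+Ls)$ are uniformly bounded for $\abs s\leq1/2$, and their derivatives are uniformly bounded for $\abs s\leq1/4$. Since the inverse of $d\Psi$ is bounded near $\overline{A_{\rho_2}}\times\set0$, we get
$$\abs{\Theta_n'(s)}\leq C\qquad\text{for }\abs s\leq1/4,\ \re s\leq0.$$

Recall that $\abs{\im\Theta_n}\leq\rho_2$. After passing to a subsequence, $\Theta_n$ thus converges locally uniformly on $\hh=\set{\re s<0}$ to a holomorphic function $\Theta$ with $\abs{\im\Theta}\leq\rho_2$. The last estimate shows that $\abs{\im\Theta(s)}\to\rho_2$ as $s\to0$. On the other hand, by \eqref{eq:low}, $\abs{\im\Theta}\leq\rho_1$ on one of the two half-lines $\hh\cap\set{\im s=\pm1}$. Hence $\Theta$ is not constant.

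\medskip

\noindent{\em Step 3: the limit is affine.}
Since $L\to\infty$, equations \eqref{eq:differences} give, locally uniformly in $s\in\hh$,
\begin{equation}\label{eq:limit}
w(\zeta_n+Ls)=\kappa\big(\Theta'(s)+o(1)\big),\qquad
E(\Phi(\zeta_n+Ls))=\kappa^2\big(\Theta''(s)+o(1)\big).
\end{equation}
Let $V\subset A_{\rho_2}$ be the image of $\Theta$ modulo $\zz$. It is open. By Hurwitz's theorem, every compact subset of $V$ is covered, for large $n$, by the image under $\Theta_n$ of a fixed compact subset of $\hh$. So Lemma \ref{lem:resonance}{\em (a)}, together with \eqref{eq:w} and \eqref{eq:limit}, yields
$$E_0=O\big(\kappa^2+\kappa\abs{E_0'}\big)\qquad\text{locally uniformly on }V.$$
As $E_0'$ is bounded, we first get $E_0=O(\kappa)$. The Cauchy estimates then give $E_0'=O(\kappa)$, and hence $E_0=O(\kappa^2)$, locally uniformly on $V$.

Consider the open set of points of $A_{\rho_2}$ near which the functions $E_0/\kappa^2$ are uniformly bounded. It contains $V$, and it is symmetric because $E_0$ is real. By Lemma \ref{lem:resonance}{\em (b)} it is mapped into itself by $\theta\mapsto\theta+\alpha$, so it is a union of horizontal circles. By the maximum principle it contains $A_\rho$, where $\rho=\sup_V\abs{\im\theta}>0$.

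By Lemma \ref{lem:resonance}{\em (c)}, every cluster value of $E_0/\kappa^2$ on $A_\rho$ vanishes on $\rr/\zz$, hence identically. Therefore $E_0$ and $E_0'$ are $o(\kappa^2)$, locally uniformly on $A_\rho$, and this annulus contains $V$. Using Lemma \ref{lem:resonance}{\em (a)} once more, we find $E(\Phi(\zeta_n+Ls))=o(\kappa^2)$. By \eqref{eq:limit}, $\Theta''=0$.

An affine function with bounded imaginary part on a half-plane is constant. This contradicts Step 2, and proves Theorem \ref{thm:precise}{\em (i)}. \qed

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Here $n$ is fixed. By Lemma \ref{lem:resonance}{\em (a)}, the differential of $g$ at $(\theta_0,0)$ has determinant $1$ and trace $2+\eta^2E_0'(\theta_0)$. If $E_0'(\theta_0)>0$, this point is a saddle with a real multiplier $\lambda>1$. We then take $\Phi(\zeta)=\chi(\lambda^\zeta)$, where $\chi$ is the linearizing parameterization of its local unstable manifold.

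If $E_0'(\theta_0)=0$, we need a parabolic curve. Results of this type are well known (see e.g. \cite{fontich}), and we give a direct construction on a half-plane. In the coordinates $x=\theta-\theta_0$, $v=\eta w$, Lemma \ref{lem:resonance} shows that $g(x,v)=(x+v,\,v+Q(x,v))$ with
$$Q(x,v)=cx^m+O(x^{m+1})+v\,O(x^{m-1})+O(v^2),\qquad c\neq0,\quad m\geq2.$$
Writing $\Delta x(\zeta)=x(\zeta+1)-x(\zeta)$, we have to solve $\Delta^2x=Q(x,\Delta x)$.

Put $z=-\zeta$ and $\beta=2/(m-1)$, and choose $c_0$ with $c\,c_0^{m-1}=\beta(\beta+1)$. Then $c_0z^{-\beta}$ solves the equation to leading order. The leading part of the linearized equation is the operator $\xi\mapsto\xi''-(\beta+1)(\beta+2)z^{-2}\xi$, which maps $z^{-s}\cc[\log z]$ onto $z^{-s-2}\cc[\log z]$ for every $s$. So we can remove the error terms one at a time, by adding terms in $z^{-\beta-j/(m-1)}\cc[\log z]$, $j\geq1$. For every $N$ this produces a finite sum $x_N\sim c_0z^{-\beta}$ such that
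$$\Delta^2x_N-Q(x_N,\Delta x_N)=O(\abs z^{-N-3})$$
on a half-plane $\set{\re z>B}$.

We look for a solution $x=x_N+\xi$, where $\xi(\zeta)=\sum_{j\geq2}(j-1)u(\zeta-j)$ and $u$ is holomorphic on this half-plane, with $\norm u:=\sup\abs z^{N+2}\abs u\leq1$. Then $\Delta\xi(\zeta)=\sum_{j\geq1}u(\zeta-j)$ and $\Delta^2\xi=u$. Since $\abs{z+j}^2\geq\abs z^2+j^2$, comparison with integrals gives
$$\abs\xi\leq\frac{\norm u}{N}\abs z^{-N},\qquad\abs{\Delta\xi}\leq2\norm u\abs z^{-N-1}.$$
The equation becomes
$$u=Q(x_N+\xi,\Delta x_N+\Delta\xi)-\Delta^2x_N.$$
Suppose that $N>\beta+1$ and that $B$ is large in terms of $N$. At the points involved we then have $\partial_vQ=o(\abs z^{-1})$ as $B\to\infty$, and $\abs{\partial_xQ}\leq M\abs z^{-2}$ with $M=2(\beta+1)(\beta+2)$. So the right hand side, as a function of $u$, has Lipschitz constant at most $M/N+o(1)$, and its value at $u=0$ has norm $o(1)$. For $N>2M$ and $B$ large, it is a contraction of the unit ball. Its fixed point gives a solution $x\sim c_0z^{-\beta}$, and we take $\Phi=(\theta_0+x,\ \Delta x/\eta)$.
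\end{proof}

\subsection{The non-twisting case}

Assume now that $\alpha$ is Diophantine and that $\gamma$ is not twisting. We use R\"ussmann's method of doubling the order of the perturbation. In the variable $z=(\theta,\log r)$, formula \eqref{eq:F} reads
$$F(z)=z+\hat\alpha+P(z),\qquad\hat\alpha=(\alpha,0),\quad P=(a,b).$$
Suppose that $P=O(r^N)$. Let $P^\flat$ be the part of degree less than $2N$ of its Taylor series in $r$, and let $[P^\flat]$ be the mean of $P^\flat$ with respect to $\theta$. As $\alpha$ is Diophantine, the equation
$$h(z+\hat\alpha)-h(z)=P^\flat-[P^\flat]$$
has a real solution $h=O(r^N)$ of mean zero, which is a polynomial in $r$ with coefficients holomorphic on all of $A_R$. Put $H(z)=z+h(z)$. Then $\Psi\circ H$ is an adapted chart, in which the perturbation $\widetilde P$ satisfies
\begin{equation}\label{eq:newton}
\widetilde P=[P^\flat]+(P-P^\flat)+\big(P(z+h)-P(z)\big)-\big(h(z+\hat\alpha+\widetilde P)-h(z+\hat\alpha)\big).
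\end{equation}
In particular $\widetilde P=[P^\flat]+O(r^{2N})$.

We claim that $[P^\flat]=0$. If not, the new chart satisfies \eqref{eq:F} with a constant non-zero coefficient $(a_k,b_k)$. But $b_k=0$ by \eqref{eq:flux}, and $a_k=0$ because $\gamma$ is not twisting. This proves the claim, so $\widetilde P=O(r^{2N})$ and the construction can be repeated indefinitely.

\medskip

To prove convergence, fix $\rho<R$ and $0<\delta_0<\min(1,\rho/12)$. Let $\norm\cdot_t$ denote the supremum norm on $W_t=A_{\rho-t}\times\set{\abs r<\e e^{-t}}$, where $\e$ is chosen below. There are constants $C$ and $\nu\geq 1$, independent of $N$ and $\e$, with the following property. If $\norm P_t\leq\mu$ and $0<\delta\leq\delta_0$, then $\norm h_{t+\delta}\leq C\delta^{-\nu}\mu$. If moreover $\delta^{-\nu-1}\mu$ is small enough, then $H$ maps $W_{t+4\delta}$ into $W_t$, the map $\widetilde P$ is defined on $W_{t+4\delta}$, and \eqref{eq:newton} and the Cauchy estimates give
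$$\Vert\widetilde P\Vert_{t+4\delta}\leq C\delta^{-\nu-1}\big(\mu+e^{-2N\delta}\big)\mu.$$

Take $N_j=2^jN_0$, $\delta_j=(2/3)^j\delta_0$ and $\vartheta=(2/3)^{\nu+2}$. After finitely many preliminary steps, we may assume that $N_0$ is so large that $C\delta_j^{-\nu-1}e^{-2N_j\delta_j}\leq\vartheta/2$ for all $j\geq0$. Next we choose $\e$ so small that $\mu_0=\norm P_0$ satisfies the above smallness condition, as well as $C\delta_0^{-\nu-1}\mu_0\leq\vartheta/2$. By induction the successive perturbations have norms $\mu_j\leq\vartheta^j\mu_0$, so that $\delta_j^{-\nu-1}\mu_j$ decays geometrically.

The composed changes of variables therefore converge on $W_{12\delta_0}$ to a real holomorphic map $H_\infty$. It fixes $\set{r=0}$ pointwise, has Jacobian $1$ there, and satisfies $F\circ H_\infty(\theta,r)=H_\infty(\theta+\alpha,r)$. Hence all points in a neighborhood of $\psi(A_{\rho-12\delta_0})$ have bounded orbits. Letting $\rho\to R$ and $\delta_0\to0$, we conclude that $\tg\subset\Int K$. This completes the proof of Theorem \ref{thm:precise}. \qed

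\begin{thebibliography}{99}

\bibitem{bedford} E. Bedford, \emph{Dynamics of polynomial diffeomorphisms of $\cc^2$: foliations and laminations}, arXiv:1501.01402 (2015).

\bibitem{bls} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms of $\cc^2$. IV. The measure of maximal entropy and laminar currents}, Invent. Math. 112 (1993), 77--125.

\bibitem{bs1} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\cc^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. 103 (1991), 69--99.

\bibitem{bs3} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\cc^2$. III. Ergodicity, exponents and entropy of the equilibrium measure}, Math. Ann. 294 (1992), 395--420.

\bibitem{closing} R. Dujardin, \emph{A closing lemma for polynomial automorphisms of $\cc^2$}, Ast\'erisque 415 (2020), 35--43; arXiv:1709.01378.

\bibitem{saddle} R. Dujardin, \emph{Saddle hyperbolicity implies hyperbolicity for polynomial automorphisms of $\cc^2$}, arXiv:1806.10917 (2018).

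\bibitem{dl} R. Dujardin and M. Lyubich, \emph{Stability and bifurcations for dissipative polynomial automorphisms of $\cc^2$}, Invent. Math. 200 (2015), 439--511.

\bibitem{efk} L. H. Eliasson, B. Fayad and R. Krikorian, \emph{Around the stability of KAM tori}, Duke Math. J. 164 (2015), 1733--1775.

\bibitem{fontich} E. Fontich, \emph{Stable curves asymptotic to a degenerate fixed point}, Nonlinear Anal. 35 (1999), 711--733.

\bibitem{fm} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem{russmann} H. R\"ussmann, \emph{\"Uber die Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung}, Math. Ann. 169 (1967), 55--72.

\bibitem{sii} A. Shudo, Y. Ishii and K. S. Ikeda, \emph{Julia sets and chaotic tunneling: II}, J. Phys. A 42 (2009), 265102.

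\end{thebibliography}

\end{document}
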